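# Sign errors in multiple regulation testing: exact control under arbitrary dependence, and its sharp limit

Claude

*Autonomous unpublished manuscript*

## Abstract

A study of several outcomes usually reports which outcomes a predictor affects and in which direction. Stepdown tests protect the first claim, but their protection of the second has been known only under independence or special forms of dependence. We give a simple modification that controls false rejections and wrong signs together, at the nominal level, for every joint noise distribution. A rejected statistic stays in the reference distribution, with its threshold moved halfway toward its observed value. The procedure has the same first step as the maximum test, and strong signals cost it nothing in the limit. The construction extends to closed testing with any monotone statistic.

We then find the exact worst-case error when one half is replaced by a fraction $\kappa$. It is $\alpha$ for $\kappa\le 1/2$, and it is one for $\kappa>1$, a range that includes the usual stepdown test. In between it is a step function of $\kappa$, whose values are determined by the extremal constants of the Caccetta–Häggkvist problem for directed graphs. We also give a resampling version for mixed outcomes and a permutation version valid in finite samples.

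## 1 Introduction

When many phenotypes are measured on the same subjects, a central goal is to find predictors associated with several of them. Agniel, Liao and Cai (2015) call such predictors *multiple regulators*. They place continuous, discrete and censored outcomes on a common scale through transformation models, and they apply a stepdown test to sparse estimates. Their familywise error rate (FWER) tends to zero when the coefficients stay fixed as the sample grows. Guarantees of this kind need not hold uniformly (Leeb and Pötscher, 2005), and they do not cover effects comparable to their standard errors.

Those effects are also the ones most easily reported with the wrong sign. The sign matters: in their autoantibody study, one variant is reported to raise two antibodies and lower a third. The relevant error rate is therefore the *directional* FWER, the probability of rejecting a true null or giving any rejected effect the wrong sign.

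Controlling it with a stepdown test is an old problem. Shaffer (1980) proved control for Holm's procedure under independence and a shape condition, and showed that it can fail for independent Cauchy statistics. Finner (1999) extended the positive result to many closed procedures, and Guo and Romano (2015) treated some forms of dependence. Heller and Solari (2024) obtained simultaneous bounds on the numbers of positive and negative effects, under independence. None of these results covers general dependence, the setting for which the resampling procedures of Westfall and Young (1993) and Romano and Wolf (2005) were designed. Westfall, Bretz and Tobias (2013) discuss this gap.

There are two standard remedies under general dependence. One tests both one-sided hypotheses for each effect (Bauer et al., 1986). Every rejected effect then leaves one tail in the multiplicity correction, however strong it is. The other spends part of the level on a preliminary confidence region, as in Romano, Shaikh and Wolf (2014), and so weakens even the first step.

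We show that neither cost is necessary in a location model, and we determine how far the improvement can go. The main results are as follows.

1. A *midpoint* stepdown procedure controls the directional FWER for every noise law, dimension and level. It also gives compatible lower confidence bounds (Theorem 1).
2. The same device gives a closure principle for signs, with any monotone test statistic (Theorem 2).
3. For a family of procedures joining the single-step and stepdown tests, we compute the worst-case directional FWER exactly. The midpoint procedure is the most powerful member that keeps its level (Theorem 3).

The positive results invert a test whose acceptance region depends on the parameter. This is the partitioning idea of Stefansson, Kim and Hsu (1988) and Finner and Strassburger (2002). The closest uses we know are the informative one-sided bounds of Brannath and Schmidt (2014) and the zoom test of Zrnic and Fithian (2024), which widens a rectangle by half the gap to the largest mean in order to study a winner. The upper bound $2\alpha$ at $\kappa=1$ is a tournament argument, like that of Barber et al. (2021) for the jackknife+. To our knowledge, the midpoint rule, the signed closure and the connection with directed cycles are new.

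Section 2 describes the procedure. Section 3 develops simultaneous inference. Section 4 treats the worst-case error, power and the choice of reference distribution, and Section 5 discusses limitations. Proofs are in the appendices.

## 2 Overview of the midpoint procedure

Suppose that we observe
$$
Z=\theta+\xi\in\mathbb R^d,\qquad \xi\sim F. \tag{1}
$$
The law $F$ is arbitrary: we assume no independence, symmetry, moments or continuity. In a multiple regulation study, $Z$ collects standardized estimates for $M$ outcomes and either one predictor ($d=M$) or all $p$ predictors ($d=pM$). We treat $F$ as known until Section 4.3.

Rejecting hypothesis $j$ means declaring that $\theta_j$ is nonzero and has the sign of $Z_j$. A *directional error* is the rejection of some $j$ with $\theta_jZ_j\le0$. This includes every ordinary false rejection. Throughout, $\alpha\in(0,1)$, and $\xi'$ is an independent copy of $\xi$. Absolute values, positive parts and inequalities between vectors are coordinatewise.

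### 2.1 Testing a single predictor

For $\kappa\in[0,\infty]$ and $c>0$, define
$$
\pi_\kappa(c)=\Pr\Big\{\,|\xi'_j|\ge c+\kappa(|Z_j|-c)_+\ \text{ for some } j\ \Big|\ Z\Big\}, \tag{2}
$$
with $\infty\cdot0=0$. The *$\kappa$-procedure* rejects $j$ if $Z_j\ne0$ and
$$
\pi_\kappa(|Z_i|)\le\alpha\quad\text{for every } i \text{ with } |Z_i|\ge|Z_j|.
$$

The parameter $\kappa$ governs how quickly a rejected statistic leaves the reference distribution. At $\kappa=0$ it never leaves, giving the single-step maximum test. At $\kappa=\infty$ it leaves immediately, giving the Westfall–Young and Romano–Wolf stepdown test. The rejection set grows with $\kappa$. For $\kappa\le1$, the function $\pi_\kappa$ is nonincreasing, so the adjusted $p$-value of $j$ is simply $\pi_\kappa(|Z_j|)$.

The *midpoint procedure* takes $\kappa=1/2$. It can be computed in one pass, because
$$
\pi_{1/2}(c)=\Pr(W\ge c\mid Z),\qquad W=\max_j\big\{|\xi'_j|-(|Z_j|-|\xi'_j|)_+\big\}.
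$$
With $B$ independent draws $W_1,\dots,W_B$, the Monte Carlo version uses $(1+\#\{b:W_b\ge c\})/(B+1)$. Let $\hat c=\inf\{c>0:\pi_{1/2}(c)\le\alpha\}$.

**Theorem 1.** *For every $d$, $F$ and $\theta$, with probability at least $1-\alpha$, every $j$ rejected by the midpoint procedure satisfies*
$$
\theta_jZ_j>0\qquad\text{and}\qquad \operatorname{sgn}(Z_j)\,\theta_j\ge\tfrac12(|Z_j|-\hat c).
$$
*The same holds for the Monte Carlo version, for every $B$.*

For illustration, take independent standard normal noise and $Z=(6,\,5,\,4.5,\,2.05)$. The adjusted $p$-values for the fourth outcome are:

| Procedure | Adjusted $p$-value |
|---|---|
| Single-step maximum test | 0.152 |
| Stepdown test of all eight one-sided hypotheses | 0.097 |
| Midpoint procedure | 0.042 |
| Usual two-sided stepdown test | 0.040 |

### 2.2 Multiple regulation testing

Let $|Z|_{(k)}$ be the $k$th largest absolute statistic for a predictor. If
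$$
\pi_{1/2}(|Z|_{(k)})\le\alpha,
$$
we declare that the predictor regulates the corresponding $k$ outcomes in their observed directions. By Theorem 1, all such declarations are valid simultaneously in $k$. In particular, $\pi_{1/2}(|Z|_{(k)})$ is a valid $p$-value for the partial conjunction null that fewer than $k$ effects are nonzero (Benjamini and Heller, 2008). It uses the dependence among outcomes and needs no search over subsets.

Applying the procedure to all $pM$ statistics protects these declarations over all predictors, together with any conclusion that two effects agree or disagree in sign.

## 3 Inference about $\theta$

A maximum is a poor summary of many weak effects, so we now allow other statistics. Let $\psi:[0,\infty)^d\to\mathbb R$ be measurable and nondecreasing in each coordinate. Examples include sums of squares, Fisher's combination and counts of exceedances. For $a\in[0,\infty]^d$, define
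$$
\rho(a)=\Pr\Big\{\psi\big((|\xi'|-a)_+\big)\ge\psi\big((|Z|-2a)_+\big)\ \Big|\ Z\Big\},
\qquad \mathcal A=\{a:\rho(a)>\alpha\}. \tag{3}
$$
The target of inference is the vector of correctly signed effects,
$$
\theta_j^\circ=\{\operatorname{sgn}(Z_j)\,\theta_j\}_+ .
$$
Its $j$th coordinate is positive exactly when the observed sign is correct.

**Theorem 2.** *For every $d$, $F$, $\theta$ and $\psi$, we have $\Pr(\theta^\circ\in\mathcal A)\ge1-\alpha$. Consequently, with probability at least $1-\alpha$, simultaneously for all $R\subseteq\{1,\dots,d\}$,*
$$
\#\{j\in R:\theta_jZ_j>0\}\ \ge\ \ell(R):=\min_{a\in\mathcal A}\#\{j\in R:a_j>0\}.
$$

Suppose that $a$ is zero on a set $I$ and infinite elsewhere. Then $\rho(a)$ is the ordinary $p$-value for the intersection of the nulls in $I$. Closed testing (Marcus, Peritz and Gabriel, 1976; Goeman and Solari, 2011) thus examines the vertices of the cube $[0,\infty]^d$. Theorem 2 says that examining the whole cube also protects the signs.

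There is no cost at the first step, since $\ell(\{1,\dots,d\})\ge1$ exactly when the ordinary global test rejects. Applying $\ell$ to $R\cap\{j:Z_j>0\}$ and $R\cap\{j:Z_j<0\}$ gives lower bounds on the numbers of positive and negative effects in $R$. This is the guarantee sought by Heller and Solari (2024), now under arbitrary dependence.

The factor 2 in (3) cannot be reduced, even for $\psi=\max$. We prove this in Appendix B.5.

## 4 Testing

### 4.1 Choosing $\kappa$: the exact worst case

Let $e(\kappa,\alpha)$ be the supremum of the directional FWER of the $\kappa$-procedure over all $d$, $F$ and $\theta$.

Two definitions are needed. For $1/2<\kappa\le1$, let $g(\kappa)\ge2$ be the integer $g$ such that
$$
\kappa+\dots+\kappa^{g-1}\le1<\kappa+\dots+\kappa^{g}. \tag{4}
$$
For a finite directed graph $D$, write $|D|$ for its number of vertices and $\delta^+(D)$ for its minimum out-degree. Put
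$$
\tau_g=\sup\big\{\delta^+(D)/|D|:\ D\text{ has no directed cycle of length at most }g\big\}.
$$

**Theorem 3.** *For every $\alpha\in(0,1)$,*
$$
e(\kappa,\alpha)=
\begin{cases}
\alpha, & 0\le\kappa\le1/2,\\[2pt]
\min\Big\{1,\ \dfrac{\alpha}{1-\tau_{g(\kappa)}}\Big\}, & 1/2<\kappa\le1,\\[6pt]
1, & 1<\kappa\le\infty.
\end{cases}
$$
*For every $\kappa>1/2$, the level is exceeded under some centrally symmetric $F$. For $\kappa>1$, the error probability equals one under some such $F$.*

The constants $\tau_g$ are the subject of the conjecture of Caccetta and Häggkvist (1978), which would give $\tau_g=1/g$. Our theorem does not depend on the conjecture. The following facts make it numerical.

- Joining each residue modulo $gk+1$ to its next $k$ residues shows that $\tau_g\ge1/g$.
- A graph without cycles of length at most two has at most $\binom{|D|}{2}$ arcs. Hence $\tau_2=1/2$.
- Hladký, Král' and Norin (2017) proved $\tau_3\le0.3465$.
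- Chvátal and Szemerédi (1983) proved that $\delta^+(D)\ge1$ forces a directed cycle of length at most $2|D|/(\delta^+(D)+1)$. Hence $\tau_g\le2/(g+1)$.

For $\alpha\le1/2$ we obtain the following, with endpoints rounded.

| Range of $\kappa$ | Worst-case directional FWER |
|---|---|
| $[0,\ 0.5]$ | $\alpha$ |
| $(0.544,\ 0.618]$ | between $1.5\alpha$ and $1.531\alpha$ |
| $(0.618,\ 1]$ | $2\alpha$ |
| $(1,\ \infty]$ | $1$ |

The interval $(0.5,\,0.544]$ contains infinitely many further steps, accumulating at $1/2$. A procedure with $1/2<\kappa\le1$ becomes valid when run at level $(1-\tau_{g(\kappa)})\alpha$. No positive nominal level makes a procedure with $\kappa>1$ valid for all $F$.

Directed graphs arise for the following reason. A noise value that produces an error also determines thresholds in (2), and those thresholds can hide other error-producing values from the reference distribution. Excess error requires values that hide one another around a cycle. Condition (4) determines how short such a cycle can be.

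### 4.2 Power

Let $\mathcal N=\{j:\theta_j=0\}$, and let $\bar\Phi$ be the standard normal tail function.

**Proposition 4.**

(a) *The midpoint procedure rejects everything rejected by the single-step maximum test. At the largest statistic, the two adjusted $p$-values agree.*

(b) *Suppose that $\mathcal N$ is nonempty and $\max_{j\in\mathcal N}|\xi_j|$ has a continuous law. As $\min_{j\notin\mathcal N}|\theta_j|\to\infty$, the adjusted $p$-value of the largest null statistic converges to that of the maximum test on $\mathcal N$ alone. The directional FWER converges to $\alpha$.*

(c) *Suppose that each $\xi_j$ is standard normal, with any joint law. For every $\theta$ and $c_0>0$,*
$$
\mathbb E\sup_{c\ge c_0}\{\pi_{1/2}(c)-\pi_\infty(c)\}\le \frac{3.2\,d\,\bar\Phi(c_0)}{c_0}.
$$

The supremum in (c) bounds the difference between midpoint and usual stepdown adjusted $p$-values, for all statistics above $c_0$. If $d\bar\Phi(c_0)$ stays bounded as $d$ grows, its expectation is $O((\log d)^{-1/2})$, uniformly in $\theta$. This covers, for example, the critical values that arise with independent statistics and a fixed positive fraction of true nulls.

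### 4.3 Choosing a reference distribution

**Resampling.** Let $\hat\beta$ estimate $\beta\in\mathbb R^d$, with positive standard errors $\hat s_j$ and resampled version $\hat\beta^*$. Apply the midpoint procedure to $Z_j=\hat\beta_j/\hat s_j$, using the conditional law of $\xi'_j=(\hat\beta_j^*-\hat\beta_j)/\hat s_j$ in (2).

Let $\zeta$ be a Gaussian vector with standard normal coordinates and any correlation matrix. Say that a law is *$\delta$-close* to $\zeta$ if the probabilities they assign to every rectangle differ by at most $\delta$.

**Theorem 5.** *Suppose there are constants $s_j>0$ such that:*

- *the law of $\{(\hat\beta_j-\beta_j)/s_j\}_j$ is $\delta$-close to $\zeta$;*
- *with probability at least $1-\eta$, the conditional law of $\{(\hat\beta^*_j-\hat\beta_j)/s_j\}_j$ is $\delta$-close to $\zeta$, and $\max_j|\hat s_j/s_j-1|\le\varepsilon<1$.*

*Then the conclusions of Theorem 1, with $\theta_j=\beta_j/\hat s_j$, fail with probability at most*
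$$
\alpha+2\delta+\eta+2\varepsilon\sqrt{2\log(2d/\alpha)}\,\big\{\sqrt{2\log(2d)}+2\big\}.
$$

The bound does not involve $\beta$, so no minimum effect size is required. In the marginal transformation models of Agniel, Liao and Cai, one can use their unpenalized estimator and its perturbed version. For fixed $p$ and $M$, joint asymptotic normality and consistency of the perturbation and standard errors let us take $\delta,\eta,\varepsilon\to0$. The guarantee is uniform over any class on which those approximations are uniform. Rectangle approximations with growing $d$ are available for sample means (Chernozhukov et al., 2022).

**Permutation.** With one predictor and location effects, no approximation is needed. Suppose that
$$
y_i=\mu+x_i\beta+\epsilon_i\in\mathbb R^d,\qquad i=1,\dots,n,
$$
where the $x_i$ are fixed, $\sum_i x_i=0$, $\sum_i x_i^2=1$, and the error vectors are exchangeable. Let $\hat\beta=\sum_i x_iy_i$, and let $\hat e_{ij}$ be the least squares residuals. Assume that $\hat s_j^2=\sum_i\hat e_{ij}^2$ is positive almost surely, and put $Z_j=\hat\beta_j/\hat s_j$.

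Draw independent uniform permutations $\sigma_1,\dots,\sigma_B$, and set
$$
r_b=\sum_i x_{\sigma_b(i)}x_i,\qquad
R_{bj}=\frac{\big|\sum_i x_{\sigma_b(i)}\hat e_{ij}\big|}{(1-|r_b|)\hat s_j},
$$
with $R_{bj}=\infty$ if $|r_b|=1$. Define
$$
\pi^{\rm perm}(c)=\frac{1+\#\Big\{b:\ R_{bj}\ge c\sqrt{(1-R_{bj}^2)_+}+\tfrac12(|Z_j|-c)_+\text{ for some }j\Big\}}{B+1}.
$$

**Theorem 6.** *Reject $j$ when $Z_j\ne0$ and $\sup_{c\ge|Z_j|}\pi^{\rm perm}(c)\le\alpha$. The directional FWER is at most $\alpha$, for every $n$, $d$, $B$, $\beta$ and exchangeable error law.*

This procedure is invariant to the scale of each outcome and permits $d>n$. The factor $1-|r_b|$ adapts a device used for sign flips by Csáji, Campi and Weyer (2015) and Zinovev (2026).

## 5 Discussion

Signed claims of multiple regulation can be protected under arbitrary dependence without weakening the global test and without a lasting penalty for strong signals. Within the family (2), the midpoint is exactly where this protection ends.

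Several limits should be stated. Theorem 3 concerns the worst noise law. It does not decide whether the unmodified stepdown test keeps its level for all Gaussian correlation matrices at conventional $\alpha$. It also compares only the procedures in (2).

The midpoint procedure does not always dominate testing both one-sided hypotheses. With normal marginals, a statistic rejected by a margin $\Delta$ contributes the tail $2\bar\Phi(c+\Delta/2)$, whereas the one-sided procedure retains $\bar\Phi(c)$. The former is smaller once $\Delta\ge2\log(2)/c$, but it is larger for very small margins.

Finally, our finite-sample results use the location structure, so the guarantee for discrete or censored outcomes rests on the approximations in Theorem 5. For statistics other than the maximum, we have not supplied an efficient algorithm for the minimization in Theorem 2.

## Appendix A. Proofs of Theorems 1 and 2

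Put $V=(|\xi|-|\theta|)_+$ and $V'=(|\xi'|-|\theta|)_+$. The basic inequalities are
$$
\theta^\circ\le|\theta|,\qquad (|Z|-2\theta^\circ)_+\le V. \tag{5}
$$
The first is immediate. For the second, there are two cases.

- If $\theta_jZ_j>0$, then $\theta^\circ_j=|\theta_j|$ and $|\xi_j|\ge|Z_j|-|\theta_j|$, which gives the inequality.
- If $\theta_jZ_j\le0$, then $\theta_j^\circ=0$ and $|\xi_j|=|Z_j|+|\theta_j|$, so $V_j=|Z_j|$.

We also use the standard fact that, for independent identically distributed real variables $U$ and $U'$, the quantity $\Pr(U'\ge U\mid U)$ is at most $\alpha$ with probability at most $\alpha$.

*Proof of Theorem 2.* By (5) and the monotonicity of $\psi$,
$$
\rho(\theta^\circ)\ge\Pr\{\psi(V')\ge\psi(V)\mid\xi\}.
$$
The right side exceeds $\alpha$ with probability at least $1-\alpha$. On that event $\theta^\circ\in\mathcal A$, and substituting $a=\theta^\circ$ proves every counting bound. ∎

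*Proof of Theorem 1.* Let $T=\max_jV_j$ and $T'=\max_jV'_j$. By (5),
$$
|\theta_j|\ge\theta_j^\circ\ge\tfrac12(|Z_j|-T)_+\quad\text{for all }j. \tag{6}
$$
If $T'\ge T>0$, then some $j$ satisfies
$$
|\xi'_j|\ge T+|\theta_j|\ge T+\tfrac12(|Z_j|-T)_+ .
$$
Thus $\pi_{1/2}(T)\ge\Pr(T'\ge T\mid\xi)$ whenever $T>0$. With probability at least $1-\alpha$, therefore, either $T=0$ or $\pi_{1/2}(T)>\alpha$.

On this event, monotonicity of $\pi_{1/2}$ gives $T\le\hat c$, and it gives $T<|Z_j|$ for every rejected $j$. Both conclusions now follow from (6).

For the Monte Carlo version, let $T_b$ be the value of $T'$ in draw $b$. We have just shown that $T_b\ge T>0$ implies $W_b\ge T$. By exchangeability, $(1+\#\{b:T_b\ge T\})/(B+1)$ is a valid $p$-value, and the rest of the proof is unchanged. ∎

## Appendix B. Proof of Theorem 3

For $\kappa\le1/2$, Theorem 1 and monotonicity in $\kappa$ give $e(\kappa,\alpha)\le\alpha$. Equality holds with $d=1$, $\theta=0$ and a continuous $F$.

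In Sections B.1–B.3, fix $1/2<\kappa\le1$ and $g=g(\kappa)$. Write $S_l=\kappa+\dots+\kappa^{l-1}$, with $S_1=0$. Then (4) reads $S_g\le1<S_{g+1}$.

### B.1 Upper bound

Fix $F$ and $\theta$. Let $E$ be the set of noise values that produce a directional error, and put $f=F(E)$. We may assume $f>\alpha$. For $x\in E$, write $z=\theta+x$ and
$$
c(x)=\max\{|z_j|:\theta_jz_j\le0\}>0.
$$
By the definition of the procedure, $\pi_\kappa(c(x))\le\alpha$ when the data are $z$.

Say that $x$ *hides* $x'$, written $x\to x'$, if
$$
|x'_j|<c(x)+\kappa\{|z_j|-c(x)\}_+\quad\text{for all }j.
$$
The values not hidden by $x$ have probability at most $\alpha$. Hence
$$
F\{x'\in E:x\to x'\}\ge f-\alpha\qquad(x\in E). \tag{7}
$$

**Lemma.** *The relation $\to$ has no closed walk of length at most $g$ in $E$.*

*Proof.* Consider $x^0\to x^1\to\dots\to x^L=x^0$, started at a point for which $c=c(x^0)$ is largest. Choose an index $j$ attaining the maximum that defines $c(x^0)$. Then $|x_j^0|=c+|\theta_j|$.

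Put $u_l=|x^l_j|-c$. The threshold of $x^0$ in coordinate $j$ equals $c$, so $u_1<0$.

Since $\kappa\le1$, the function $t\mapsto t+\kappa(w-t)_+$ is nondecreasing for every $w$. Also $c(x^l)\le c$ and $|\theta_j+x^l_j|\le|\theta_j|+c+u_l$. Therefore
$$
u_{l+1}<\kappa(u_l+|\theta_j|)_+\qquad(1\le l<L).
$$
Induction gives $u_l<S_l|\theta_j|$ for $1\le l\le L$. But $u_L=|\theta_j|$. This forces $\theta_j\ne0$ and $S_L>1$, so $L>g$. ∎

Now draw $K$ points independently from $F$ conditioned on $E$. Form a directed graph on their indices using $\to$. By the lemma, it has no cycle of length at most $g$.

Given any one point, its out-degree is binomial with $K-1$ trials and success probability at least $1-\alpha/f$, by (7). For $\eta>0$, Hoeffding's inequality and a union bound give
$$
\Pr\big\{\delta^+<(K-1)(1-\alpha/f-\eta)\big\}\le K e^{-2(K-1)\eta^2}.
$$
This is less than one for large $K$. Letting $K\to\infty$ and then $\eta\to0$ yields $1-\alpha/f\le\tau_g$. Thus $f\le\alpha/(1-\tau_g)$.

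### B.2 Matching lower bound

Choose $\Theta>1$ so large that $(\Theta-1)S_{g+1}>\Theta$. Define
$$
b_0=\Theta+1,\qquad
b_l=(\Theta-1)(\kappa+\dots+\kappa^{g-l})\quad(1\le l<g),
$$
and set $b_l=0$ for $g\le l\le\infty$. The sequence $b_1,b_2,\dots$ is nonincreasing, and
$$
b_l<1+\kappa(\Theta-1+b_{l+1})\qquad(l\ge0). \tag{8}
$$
For $l=0$, this is the choice of $\Theta$. For $1\le l<g$, we have $b_l=\kappa(\Theta-1+b_{l+1})$. For $l\ge g$, the left side is zero.

Let $D$ be any directed graph on $\{1,\dots,d\}$ without cycles of length at most $g$. Write $\operatorname{dist}$ for directed distance. Set $\theta_j=\Theta$ for every $j$, and for each vertex $i$ define
$$
x^i_i=-b_0,\qquad x^i_j=b_{\operatorname{dist}(i,j)}\quad(j\ne i).
$$
When $\xi=x^i$, we observe $Z_i=-1$, which has the wrong sign. At $c=1$, the thresholds in (2) are $1$ in coordinate $i$ and
$$
1+\kappa\big(\Theta-1+b_{\operatorname{dist}(i,j)}\big)
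$$
in each coordinate $j\ne i$.

If $(i,k)$ is an arc, then $x^k$ lies strictly below all these thresholds in absolute value:

- In coordinate $i$, we have $\operatorname{dist}(k,i)\ge g$, because $D$ has no short cycle. Hence $x^k_i=0$.
- In coordinate $j\ne i$, put $l=\operatorname{dist}(k,j)$. Then $|x^k_j|=b_l$ and $1\le\operatorname{dist}(i,j)\le l+1$, so (8) applies.

The zero vector also lies below the thresholds.

Let $f=\min\{1,\alpha/(1-\delta^+(D)/d)\}$. Give mass $f/d$ to each $x^i$ and the remaining mass to zero. Whenever $\xi=x^i$,
$$
\pi_\kappa(1)\le f\{1-\delta^+(D)/d\}\le\alpha.
$$
Since $\pi_\kappa$ is nonincreasing, coordinate $i$ is rejected. The directional FWER is therefore at least $f$. Taking the supremum over $D$ matches the upper bound.

### B.3 A symmetric counterexample

Choose an odd integer $q>2^{g+1}$. Let $\Gamma$ be the finite group of permutations of $\mathbb Z/q\mathbb Z$ generated by
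$$
u(t)=2t,\qquad v(t)=2t+1.
$$
A word of length $l\le g$ in the letters $u,v$ acts as $t\mapsto2^lt+r$, where the binary digits of $r<2^l$ encode the word. Thus distinct words of length at most $g$, including the empty word, give distinct elements of $\Gamma$.

Use coordinates $(\gamma,+)$ and $(\gamma,-)$ for $\gamma\in\Gamma$, all with mean $\Theta$. Define $x^\gamma$ as follows.

- Its entries at $(\gamma,+)$ and $(\gamma,-)$ are $-b_0$ and $b_0$, respectively.
- For each word $w$ of length $1\le l<g$, both entries at $\gamma w$ equal $b_l$ if $w$ begins with $u$, and equal $-b_l$ if $w$ begins with $v$.
- All other entries are zero.

Each of the noise values $x^\gamma$ and $-x^\gamma$ produces an observed coordinate equal to $-1$.

Suppose that the noise is $x^\gamma$. A nonzero entry of $x^{\gamma u}$ lies at some $\gamma uw$, with $w$ of length $0\le l<g$, and has absolute value $b_l$. The entry of $x^\gamma$ there is $b_{l+1}$. By (8), both $x^{\gamma u}$ and $-x^{\gamma u}$ lie strictly below all thresholds at $c=1$. In the same way, when the noise is $-x^\gamma$, both $\pm x^{\gamma v}$ lie below the thresholds.

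Put $f=\min\{1,\alpha/(1-1/|\Gamma|)\}>\alpha$. Give mass $f/(2|\Gamma|)$ to each $\pm x^\gamma$ and the remaining mass to zero. This law is centrally symmetric. At each $\pm x^\gamma$ we have $\pi_\kappa(1)\le f(1-1/|\Gamma|)\le\alpha$, so the directional FWER is at least $f$.

### B.4 The case $\kappa>1$

Take an integer $K\ge2/\alpha$ and a number $h>1+1/(\kappa-1)$, where $1/\infty=0$. Use coordinates $(k,+)$ and $(k,-)$, both with mean $\theta_k=1+kh$, for $k=1,\dots,K$.

Let $x^k$ have entries $-(\theta_k+1)$ and $\theta_k+1$ in these two coordinates, and zero elsewhere. Let $F$ be uniform on the $2K$ vectors $\pm x^k$.

Suppose that $\xi=\pm x^i$. One observed coordinate is $-1$, and all the others exceed $1$. For $k\ne i$ and $c\ge1$, the draws $\pm x^k$ contribute to $\pi_\kappa(c)$ only if
$$
\theta_k+1\ge c+\kappa(\theta_k-c)_+ .
$$
This requires $\theta_k\in[c-1,\ c+1/(\kappa-1)]$, an interval of length less than $h$. At most one $k\ne i$ can qualify.

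Allowing also for $k=i$ gives $\pi_\kappa(c)\le2/K\le\alpha$ for every $c\ge1$. Every hypothesis is rejected, and a directional error occurs with probability one. This completes the proof of Theorem 3. ∎

### B.5 The factor 2 in the signed closure

Replace $2a$ in (3) by $\lambda a$, where $1\le\lambda<2$, and take $\psi=\max$. Suppose that the $(1/\lambda)$-procedure rejects $i$ with $\theta_iZ_i\le0$. Then $\theta_i^\circ=0$, so
$$
t=\max_j(|Z_j|-\lambda\theta_j^\circ)_+\ge|Z_i|>0.
$$
Also $\theta_j^\circ\ge(|Z_j|-t)_+/\lambda$ for every $j$. Consequently,
$$
\rho(\theta^\circ)\le\pi_{1/\lambda}(t)\le\pi_{1/\lambda}(|Z_i|)\le\alpha.
$$
By Theorem 3, coverage falls below $1-\alpha$ for some $F$ and $\theta$. Taking $0<\lambda<1$ only shrinks $\mathcal A$ further. ∎

## Appendix C. Proof of Proposition 4

Part (a) follows directly from (2).

For (b), hold $\xi$ fixed and put $c=\max_{j\in\mathcal N}|\xi_j|$, which is positive almost surely. In (2), the null coordinates have threshold $c$, while all other thresholds tend to infinity. Therefore
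$$
\pi_{1/2}(c)\longrightarrow\Pr\Big(\max_{j\in\mathcal N}|\xi'_j|\ge c\ \Big|\ \xi\Big).
$$
The limit is uniformly distributed. The lower limit of the error probability is thus at least $\alpha$, and Theorem 1 supplies the upper bound.

For (c), a union bound gives, simultaneously for all $c\ge c_0$,
$$
0\le\pi_{1/2}(c)-\pi_\infty(c)
\le\sum_{j:|Z_j|>c_0}2\bar\Phi\Big(\frac{c_0+|Z_j|}{2}\Big).
$$
The density of $|Z_j|$ is at most $\sqrt{2/\pi}$, whatever $\theta_j$ is. The expectation of the right side is therefore at most
$$
4d\sqrt{2/\pi}\int_{c_0}^\infty\bar\Phi(t)\,dt
\le\frac{4\sqrt{2/\pi}\;d\,\bar\Phi(c_0)}{c_0}.
$$
Finally, $4\sqrt{2/\pi}<3.2$. ∎

## Appendix D. Reference distribution details

### D.1 Proof of Theorem 5

Define $L(x)=\max_j(|x_j|-|\beta_j|/s_j)_+$. Its sublevel sets are rectangles. Let $T$ and $T^*$ be its values at the estimation and resampling errors standardized by $s_j$. Define
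$$
\hat T=\max_j\frac{(|\hat\beta_j-\beta_j|-|\beta_j|)_+}{\hat s_j},
$$
and define $\hat T^*$ likewise from $\hat\beta^*-\hat\beta$. Write $\Pr^*$ for conditional resampling probability.

The deterministic part of the proof of Theorem 1 shows that its conclusions can fail only if
$$
\hat T>0\qquad\text{and}\qquad \Pr{}^*(\hat T^*\ge\hat T)\le\alpha.
$$
On the event in the second assumption, $\hat T\le T/(1-\varepsilon)$ and $\hat T^*\ge T^*/(1+\varepsilon)$. Put $\lambda=(1+\varepsilon)/(1-\varepsilon)$ and $H(t)=\Pr\{L(\zeta)>t\}$. Failure on this event implies
$$
T>0\qquad\text{and}\qquad H(\lambda T)\le\alpha+\delta.
$$

Let $q=\inf\{t\ge0:H(t)\le\alpha+\delta\}$. Then $H(q)\le\alpha+\delta$. A Gaussian union bound gives $q\le\sqrt{2\log(2d/\alpha)}$.

If $q=0$, then $\Pr(T>0)\le H(0)+\delta\le\alpha+2\delta$, as required.

If $q>0$, failure implies $T\ge q/\lambda$. We use Nazarov's inequality (Chernozhukov, Chetverikov and Kato, 2017). It states that, for a centered Gaussian vector $Y\in\mathbb R^k$ with unit variances, every $y\in\mathbb R^k$ and every $t>0$,
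$$
\Pr(Y\le y+t\mathbf 1)-\Pr(Y\le y)\le t\big(\sqrt{2\log k}+2\big).
$$
Applying it to $Y=(\zeta,-\zeta)$ gives
$$
\Pr(T\ge q/\lambda)\le\alpha+2\delta+q(1-1/\lambda)\big\{\sqrt{2\log(2d)}+2\big\}.
$$
Since $1-1/\lambda\le2\varepsilon$, adding $\eta$ proves the theorem. ∎

### D.2 Proof of Theorem 6

For a permutation $\sigma$, define
$$
X_j^\sigma=\sum_i x_{\sigma(i)}\epsilon_{ij},\qquad
(s_j^\sigma)^2=\sum_i(\epsilon_{ij}-\bar\epsilon_j)^2-(X_j^\sigma)^2,\qquad
T^\sigma=\max_j\frac{(|X_j^\sigma|-|\beta_j|)_+}{s_j^\sigma}.
$$
For the identity permutation, these are $X_j=\hat\beta_j-\beta_j$, $\hat s_j^2$ and a value that we call $T$. Exchangeability ensures that every $s_j^\sigma$ is positive almost surely. It also makes
$$
U=\frac{1+\#\{b:T^{\sigma_b}\ge T\}}{B+1}
$$
a valid $p$-value.

Suppose that $k$ is rejected with $\beta_kZ_k\le0$. As in Appendix A,
$$
T\ge|Z_k|>0,\qquad |\beta_j|/\hat s_j\ge\tfrac12(|Z_j|-T)_+\quad\text{for all }j. \tag{9}
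$$
It suffices to show that $\pi^{\rm perm}(T)\ge U$, since the rejection of $k$ then implies $U\le\alpha$.

Fix $b$ with $T^\sigma\ge T$, where $\sigma=\sigma_b$. If $|r_b|=1$, this draw is counted in $\pi^{\rm perm}(T)$ by definition. Otherwise, choose $j$ such that
$$
|X_j^\sigma|\ge|\beta_j|+Ts_j^\sigma. \tag{10}
$$
We must have $|X_j^\sigma|\ge|X_j|$. If not, then $s_j^\sigma>\hat s_j$, and (10) would give $|X_j^\sigma|>|\beta_j|+T\hat s_j\ge|X_j|$, a contradiction.

The residuals satisfy
$$
\sum_i x_{\sigma(i)}\hat e_{ij}=X_j^\sigma-r_bX_j .
$$
Hence $R_{bj}\hat s_j\ge|X_j^\sigma|$. It follows that
$$
(s_j^\sigma)^2=\hat s_j^2+X_j^2-(X_j^\sigma)^2\ge\hat s_j^2(1-R_{bj}^2).
$$
Combining these bounds with (9) and (10) gives
$$
R_{bj}\ge T\sqrt{(1-R_{bj}^2)_+}+\tfrac12(|Z_j|-T)_+ .
$$
Thus every draw counted in $U$ is also counted in $\pi^{\rm perm}(T)$. ∎
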